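\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\gen}{\mathsf{gen}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\torf}{\mathsf{torf}}
\newcommand{\twosilt}{\mathop{\mathsf{2}\text{-}\mathsf{silt}}}
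\renewcommand{\L}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pt}{\Phi_{\mathrm t}}
\newcommand{\Pf}{\Phi_{\mathrm f}}

\begin{document}
\title[Torsion and torsionfree classes via maximal annihilators]
{Torsion and torsionfree classes of Noetherian algebras via maximal annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a module-finite algebra over a commutative Noetherian ring $R$.
Iyama and Kimura proved that torsionfree classes of finitely generated $\L$-modules correspond bijectively to arbitrary families of torsionfree classes over the fibres $\kappa(\p)\otimes_R\L$, and that a torsion class is determined by its fibres.
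We give a short proof which uses only the ascending chain condition, the exactness of localization and Nakayama's lemma.
Its main step is that, among the modules lying in one torsionfree class but not in another, a maximal annihilator is a prime ideal at which the two classes differ.
As applications, we recover a reduction theorem of Kimura and two compatibility criteria of Iyama and Kimura.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Among the extension closed subcategories of an abelian category, those closed under quotients are called \emph{torsion classes}, and those closed under subobjects are called \emph{torsionfree classes}.
Over a finite dimensional algebra, they are a central subject of $\tau$-tilting theory \cite{AIR}.
Over a commutative Noetherian ring $R$, the torsionfree classes of finitely generated modules correspond to the subsets of $\Spec R$ \cite{Takahashi}, and the torsion classes to the specialization closed subsets \cite{Gabriel,SW}.
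Iyama and Kimura \cite{IK} connected these two theories.
We refer to \cite{IK2,Saito} for later developments.

Our aim is to give a simpler proof of the main theorem of \cite{IK}.
Let $(R,\L)$ be a \emph{Noetherian algebra}, that is, $R$ is commutative Noetherian and $\L$ is a module-finite $R$-algebra.
The \emph{fibre} of $\L$ at $\p\in\Spec R$ is the finite dimensional algebra $\L(\p):=\L_\p/\p\L_\p$ over the residue field $\kappa(\p)$.
The theorem has two forms, one for the categories $\fl\L_\p$ of finite length modules and one for the fibres.
We prove them at the same time, so we put
\[
\cA^\p:=\fl\L_\p\ \text{ for all }\p,\qquad\text{or}\qquad \cA^\p:=\md\L(\p)\ \text{ for all }\p.
\]
For a subcategory $\cC$ of $\md\L$, let $\cC_\p$ consist of the $\L_\p$-modules isomorphic to $X_\p$ for some $X\in\cC$.

\begin{thm}[Theorems \ref{thm-torf} and \ref{thm-tors}]\label{thm-main}
Let $(R,\L)$ be a Noetherian algebra.
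For either choice of $\cA^\p$, the rule $\cC\mapsto(\cC_\p\cap\cA^\p)_{\p}$ defines an embedding of posets $\Pt$ and an isomorphism of posets $\Pf$ which make the following square commute.
\[
\begin{tikzcd}[column sep=large]
\tors\L \arrow[r,hookrightarrow,"\Pt"] \arrow[d,hookrightarrow,"(-)^\perp"'] &
\prod_{\p\in\Spec R}\tors\cA^\p \arrow[d,"(-)^\perp"]\\
\torf\L \arrow[r,"\Pf","\simeq"'] &
\prod_{\p\in\Spec R}\torf\cA^\p
\end{tikzcd}
\]
The left vertical map is an anti-embedding, and the right one is an anti-isomorphism.
\end{thm}

This is \cite[Theorem 1.1]{IK}.\footnote{Numbers refer to the arXiv version of \cite{IK}. The statement there also attaches the prefix ``anti'' to the horizontal maps. These maps preserve inclusions, in agreement with \cite[Theorems 3.9 and 3.17]{IK}.}
The original proof, which is the only one we know of, builds the inverse of $\Pf$ as an extension closure of modules with a single associated prime.
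It therefore has to filter each module of a torsionfree class by such modules inside the class \cite[Proposition 3.13]{IK}.
It also has to show that localization commutes with extension closure, which is done by lifting extensions from $\L_\p$ to $\L$ \cite[Lemmas 2.24 and 3.6]{IK}.
The form for the fibres then needs a separate theorem \cite[Theorem 5.4]{Kimura}.

The proof below avoids these three steps, as well as the theory of supports and associated primes.
To see that $\Pf$ reflects the order, we consider a single module: a counterexample $X$ whose annihilator $\p$ is maximal.
Then $\p$ is prime, so $X_\p$ is already a module over the fibre, and the map $X\to X_\p$ gives a contradiction.
To see that $\Pf$ is surjective, we pull the given classes back along left exact functors.
Kimura's theorem becomes a consequence.

\begin{cor}[Corollary \ref{cor-Kimura}]
For each $\p\in\Spec R$, intersecting with $\md\L(\p)$ gives isomorphisms of posets $\tors(\fl\L_\p)\simeq\tors\L(\p)$ and $\torf(\fl\L_\p)\simeq\torf\L(\p)$.
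\end{cor}

Iyama and Kimura also found a necessary condition for a family to lie in the image of $\Pt$, and called $(R,\L)$ \emph{compatible} when the condition is sufficient (Definition \ref{dfn-compatible}).
In Section \ref{sec-compatible}, which is not needed for Theorem \ref{thm-main}, we give short proofs of their two criteria \cite[Theorems 1.5 and 1.6]{IK}.

\begin{thm}[Theorems \ref{thm-semilocal} and \ref{thm-silting}]\label{thm-intro-compatible}
A Noetherian algebra $(R,\L)$ is compatible in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $R$ is semi-local of dimension at most one.
\item For each $\p$, localization gives an isomorphism of posets $\twosilt\L\simeq\twosilt\L_\p$, and each torsion class of $\fl\L_\p$ comes from a two-term silting complex of $\L_\p$.
\end{enumerate}
In case {\rm(b)}, $\tors\L$ is isomorphic to the poset of order preserving maps $\Spec R\to\twosilt\L$.
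\end{thm}

We close the introduction by recording the ideas that we borrow.

\begin{rem}
Arguments of the type ``maximal implies prime'' are classical.
Familiar instances are the existence of associated primes and Cohen's theorem \cite{Cohen}, and Lam and Reyes \cite{LR} relate such arguments to extension closed classes of modules.
Lemma \ref{lem-local}(a) is an elementary counterpart of \cite[Lemma 3.12]{IK}, phrased in the manner of the direct limit closures of \cite[(4.4)]{CB}.
Our formula \eqref{eq-inverse} is the left exact analogue of the map $\Psi_{\mathrm t}$ used in \cite{IK} for torsion classes, and its verification is parallel to \cite[Lemma 3.11]{IK}.
The passage to torsion classes by localizing a torsion pair follows \cite[Lemmas 3.5 and 3.8]{IK}.
\end{rem}

\subsection{Notations and conventions}\label{subsec-notation}
Modules are left modules, and $\md\L$ is the category of finitely generated ones.
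Subcategories are full, contain $0$, and are closed under isomorphisms.
For an abelian category $\cA$, the sets $\tors\cA$ of torsion classes and $\torf\cA$ of torsionfree classes are ordered by inclusion.
We write $\tors\L$ and $\torf\L$ when $\cA=\md\L$.
Products of posets are ordered componentwise.
A map $f$ of posets is an \emph{embedding} if $x\le y\Leftrightarrow f(x)\le f(y)$, and an \emph{anti-embedding} if $x\le y\Leftrightarrow f(x)\ge f(y)$.

It is immediate from the definitions that the preimage of a torsionfree class under a left exact functor is a torsionfree class.
The same holds for torsion classes and right exact functors.

We put $\cC^\perp:=\{X\in\cA\mid\Hom(\cC,X)=0\}$ and define ${}^\perp\cC$ dually.
A pair $(\cT,\cF)$ of subcategories is a \emph{torsion pair} if $\Hom(\cT,\cF)=0$ and each object $X$ has a subobject $T\in\cT$ with $X/T\in\cF$.
In this case $\cT={}^\perp\cF$ is a torsion class and $\cF=\cT^\perp$ is a torsionfree class.

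If all objects of $\cA$ are Noetherian, then $(\cT,\cT^\perp)$ is a torsion pair for each $\cT\in\tors\cA$, as one sees by taking $T$ maximal among the subobjects of $X$ in $\cT$.
Hence $(-)^\perp:\tors\cA\to\torf\cA$ is an anti-embedding.
If all objects have finite length, then the dual argument shows that it is an anti-isomorphism.
These standard facts are the assertions on the vertical maps in Theorem \ref{thm-main}.

\section{Classification of subcategories}

\subsection{Preliminaries}
Let $(R,\L)$ be a Noetherian algebra and $\p\in\Spec R$.
For either choice, $\cA^\p$ contains $\md\L(\p)$, consists of modules of finite length, and is closed under submodules, quotients and finite direct sums in $\md\L_\p$.
Each element of $\p$ acts nilpotently on each object of $\cA^\p$, since $\p$ kills the simple $\L_\p$-modules by Nakayama's lemma.

A \emph{lattice} in $Y\in\md\L_\p$ is a finitely generated $\L$-submodule $M$ which generates $Y$ over $\L_\p$.
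Any finite generating set of $Y$ spans a lattice, and each lattice satisfies $M_\p\simeq Y$.

For $X\in\md\L$, the kernel of the canonical map $X\to X_\p$ is finitely generated, so it is killed by a single element outside $\p$.
Thus
\begin{equation}\label{eq-kernel}
\Ker(X\to X_\p)=\Ker(s:X\to X)\quad\text{for some }s\in R\setminus\p.
\end{equation}

We need only one lemma.

\begin{lem}\label{lem-local}
Let $\cF\in\torf\L$.
\begin{enumerate}[\rm(a)]
\item A module $Y\in\md\L_\p$ lies in $\cF_\p$ if and only if all its finitely generated $\L$-submodules lie in $\cF$.
\item $\cF_\p$ is a torsionfree class of $\md\L_\p$. Hence $\cF_\p\cap\cA^\p\in\torf\cA^\p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For the ``if'' part, take a lattice in $Y$.
Conversely, let $Y=X_\p$ with $X\in\cF$, and let $M\subseteq Y$ be a finitely generated $\L$-submodule.
Take a common denominator $t\in R\setminus\p$ of finitely many generators of $M$, and take $s$ as in \eqref{eq-kernel}.
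Then
\[
M\simeq tM\subseteq\Img(X\to X_\p)\simeq sX\subseteq X,
\]
and so $M\in\cF$.

(b) The condition in (a) clearly passes to submodules.
It passes to extensions because, for an exact sequence $0\to Y'\to Y\to Y''\to0$, a finitely generated $\L$-submodule $M$ of $Y$ is an extension of its image in $Y''$ by $M\cap Y'$, and both are finitely generated.
\end{proof}

\subsection{Torsionfree classes}
By Lemma \ref{lem-local}(b), the map $\Pf$ is well-defined, and it obviously preserves the order.

To describe its inverse, let $X\in\md\L$, and let $\Gamma_\p X$ be the largest $\L_\p$-submodule of $X_\p$ which lies in $\cA^\p$.
It exists since $X_\p$ is Noetherian and a sum of two such submodules is again one.
A morphism $f:X\to X'$ induces a morphism $\Gamma_\p X\to\Gamma_\p X'$ with kernel $\Gamma_\p X\cap(\Ker f)_\p=\Gamma_\p(\Ker f)$.
Thus $\Gamma_\p:\md\L\to\cA^\p$ is a left exact functor.

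\begin{thm}\label{thm-torf}
The map $\Pf:\torf\L\to\prod_\p\torf\cA^\p$ is an isomorphism of posets.
Its inverse sends $(\cY^\p)_\p$ to
\begin{equation}\label{eq-inverse}
\{X\in\md\L\mid \Gamma_\p X\in\cY^\p\text{ for all }\p\in\Spec R\}.
\end{equation}
\end{thm}

\begin{proof}
(i) We show that $\Pf(\cG)\le\Pf(\cF)$ implies $\cG\subseteq\cF$.
If not, choose $X\in\cG\setminus\cF$ whose annihilator $\p:=\Ann_RX$ is maximal among the annihilators of such modules.
Since $\cG$ is closed under submodules, the maximality gives:
\begin{equation}\label{eq-max}
\text{each submodule of $X$ which is killed by an element of $R\setminus\p$ lies in $\cF$.}
\end{equation}

The ideal $\p$ is prime.
Indeed, $\p\ne R$ since $X\neq0$.
If $ab\in\p$ with $a,b\notin\p$, then the kernel of $a:X\to X$ is killed by $a$ and its image is killed by $b$.
Both lie in $\cF$ by \eqref{eq-max}, so $X\in\cF$, which is false.

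Since $\p X=0$, we have $X_\p\in\md\L(\p)$, and hence $X_\p\in\cG_\p\cap\cA^\p\subseteq\cF_\p$.
Now the kernel of $X\to X_\p$ lies in $\cF$ by \eqref{eq-kernel} and \eqref{eq-max}, and its image lies in $\cF$ by Lemma \ref{lem-local}(a).
Thus $X\in\cF$, a contradiction.

(ii) We show that $\Pf$ is surjective.
Given $(\cY^\p)_\p$, let $\cF$ be the subcategory \eqref{eq-inverse}.
It is a torsionfree class since each $\Gamma_\p$ is left exact.
If $X\in\cF$ and $X_\p\in\cA^\p$, then $X_\p=\Gamma_\p X\in\cY^\p$.
Hence $\cF_\p\cap\cA^\p\subseteq\cY^\p$.

Conversely, let $M$ be a lattice in $Y\in\cY^\p$, so that $\Gamma_\p M\simeq Y$.
For a prime $\q\ne\p$, take $a\in R$ lying in exactly one of $\p$ and $\q$.
If $a\in\p$, then $a$ is nilpotent on $M$, so $M_\q=0$.
If $a\in\q$, then $a$ is injective on $M$ and hence on $M_\q$, while it is nilpotent on $\Gamma_\q M$.
In both cases $\Gamma_\q M=0$.
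Therefore $M\in\cF$ and $Y\in\cF_\p\cap\cA^\p$.
\end{proof}

\subsection{Torsion classes}
The following result completes the proof of Theorem \ref{thm-main}.

\begin{thm}\label{thm-tors}
The map $\Pt:\tors\L\to\prod_\p\tors\cA^\p$ is well-defined, satisfies $\Pt(\cT)^\perp=\Pf(\cT^\perp)$, and is an embedding of posets.
\end{thm}

\begin{proof}
Let $\cT\in\tors\L$ and $\cF:=\cT^\perp$.
For the first two assertions, it suffices to show that $(\cT_\p\cap\cA^\p,\cF_\p\cap\cA^\p)$ is a torsion pair in $\cA^\p$.

Let $g:T_\p\to Y$ be a morphism with $T\in\cT$ and $Y\in\cF_\p$.
The image of $T\to T_\p\to Y$ lies in $\cF$ by Lemma \ref{lem-local}(a), so it is zero, and thus $g=0$.
Next, let $M$ be a lattice in $Z\in\cA^\p$, and take an exact sequence $0\to T\to M\to F\to0$ with $T\in\cT$ and $F\in\cF$.
It localizes to $0\to T_\p\to Z\to F_\p\to0$, whose end terms lie in $\cA^\p$ because $Z$ does.
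So we have a torsion pair.

Clearly $\Pt$ preserves the order.
If $\Pt(\cT)\le\Pt(\cU)$, then $\Pf(\cT^\perp)\ge\Pf(\cU^\perp)$.
Theorem \ref{thm-torf} gives $\cT^\perp\supseteq\cU^\perp$, that is, $\cT\subseteq\cU$.
\end{proof}

Comparing the two choices of $\cA^\p$, we recover \cite[Theorem 5.4]{Kimura} and \cite[Proposition 3.7]{IK}.

\begin{cor}\label{cor-Kimura}
For each $\p\in\Spec R$, the map $(-)\cap\md\L(\p)$ gives isomorphisms of posets $\torf(\fl\L_\p)\simeq\torf\L(\p)$ and $\tors(\fl\L_\p)\simeq\tors\L(\p)$, which commute with $(-)^\perp$.
\end{cor}

\begin{proof}
The product over all $\p$ of the maps $\torf(\fl\L_\p)\to\torf\L(\p)$ carries one form of $\Pf$ to the other.
By Theorem \ref{thm-torf} this product is an isomorphism.
As all the posets are non-empty, each factor is an isomorphism.
The remaining assertions follow, since a torsion pair in $\fl\L_\p$ restricts to a torsion pair in $\md\L(\p)$.
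\end{proof}

\begin{rem}
For $\cA^\p=\md\L(\p)$, Theorems \ref{thm-torf} and \ref{thm-tors} hold with the same proofs for any left Noetherian algebra $\L$ over any commutative ring $R$.
Indeed, $\p$ kills $\cA^\p$ by definition, and finite length is not used in these proofs.
A maximal annihilator still exists, because $I=\Ann_RX$ is the preimage in $R$ of the ideal $I\L$ of $\L$.
\end{rem}

\section{Silting theory and compatibility}\label{sec-compatible}

In this section $(R,\L)$ is a Noetherian algebra, $\cA^\p=\fl\L_\p$, and $\cX=(\cX^\p)_\p$ denotes an element of $\prod_\p\tors(\fl\L_\p)$.
For $X\in\md\L$, we write $X(\p):=X_\p/\p X_\p$.

\subsection{Compatible elements}
We recall the following notion from \cite{IK}.

\begin{dfn}\label{dfn-compatible}
The family $\cX$ is \emph{compatible} if, for all primes $\p\supseteq\q$ and each $Y\in\cX^\q$, there is $M\in\md\L$ with $M_\q\simeq Y$ and $M(\p)\in\cX^\p$.
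The algebra $(R,\L)$ is \emph{compatible} if $\Img\Pt$ is the set of compatible families.
\end{dfn}

In \cite{IK} the module $M$ is taken in $\md\L_\p$.
Passing to a lattice shows that this makes no difference.
The next observation, a variant of \cite[Theorem 3.17(a) and Proposition 4.14]{IK}, says that $\cX$ lies in $\Img\Pt$ exactly when $M$ can be chosen independently of $\p$.

\begin{lem}\label{lem-image}
We have $\cX\in\Img\Pt$ if and only if, for each $\q\in\Spec R$, each $Y\in\cX^\q$ has a lattice $M$ with $M(\p)\in\cX^\p$ for all $\p\supseteq\q$.
In particular, each element of $\Img\Pt$ is compatible.
\end{lem}

\begin{proof}
If $\cX=\Pt(\cT)$ and $Y=T_\q$ with $T\in\cT$, then the image $M$ of $T\to Y$ is a lattice in $\cT$, and $M(\p)=(M/\p M)_\p\in\cX^\p$ for all $\p$.

Conversely, assume the condition, and consider the torsion class
\[
\cU:=\{X\in\md\L\mid X(\p)\in\cX^\p\text{ for all }\p\in\Spec R\}.
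\]
A lattice $M$ as in the statement lies in $\cU$, since $M_\p=0$ for $\p\not\supseteq\q$.
Thus $\cX\le\Pt(\cU)$.
On the other hand, $\cU_\p\cap\md\L(\p)\subseteq\cX^\p$ by the definition of $\cU$.
Hence $\Pt(\cU)\le\cX$ by Corollary \ref{cor-Kimura}.
\end{proof}

The first criterion now follows by gluing finitely many lattices.

\begin{thm}\label{thm-semilocal}
If $R$ is semi-local of dimension at most one, then $(R,\L)$ is compatible.
\end{thm}

\begin{proof}
Let $\cX$ be compatible and $Y\in\cX^\q$.
We check the condition of Lemma \ref{lem-image}.
The primes strictly containing $\q$ are finitely many maximal ideals $\m_1,\dots,\m_n$.
Each lattice $M$ in $Y$ satisfies $M(\q)\simeq Y/\q Y\in\cX^\q$, so we may assume $n\ge1$.

Take $M_i\in\md\L$ with $(M_i)_\q\simeq Y$ and $M_i(\m_i)\in\cX^{\m_i}$.
Replacing $M_i$ by its image in $Y$, we may assume that it is a lattice.
Put $L:=\sum_iM_i$.
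The $R$-module $L/M_i$ is supported in $\{\m_1,\dots,\m_n\}$, so it has finite length.
Hence there is $N\ge1$ with $\m_i^NL_{\m_i}\subseteq(M_i)_{\m_i}$ for all $i$.
Choose $a_i\in R\setminus\m_i$ lying in $\m_j^N$ for all $j\ne i$.
Then $M:=\sum_ia_iM_i$ is a lattice in $Y$ with $M_{\m_i}=(M_i)_{\m_i}$, so $M(\m_i)\in\cX^{\m_i}$ for all $i$.
\end{proof}

\subsection{Compatible elements and silting complexes}
A complex $P=(P^{-1}\to P^0)$ of finitely generated projective $\L$-modules is \emph{two-term silting} if $\Hom(P,P[1])=0$ in the homotopy category $\mathsf K^{\mathrm b}(\proj\L)$ and $P$ generates this category as a thick subcategory.
Up to additive equivalence, these complexes form a poset $\twosilt\L$, in which $Q\le P$ means $\Hom(P,Q[1])=0$.
Consider the right exact functor
\[
E_P(X):=\Cok\bigl(\Hom_\L(P^0,X)\to\Hom_\L(P^{-1},X)\bigr).
\]
The definition of homotopy gives $\Hom(P,Q[1])\simeq E_P(H^0Q)$.
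We quote one fact, valid over any ring \cite[Theorem 4.9]{AMV} (see also \cite{HKM}):
if $P$ is two-term silting, then a finitely generated module $X$ satisfies $E_P(X)=0$ if and only if $X\in\gen H^0P$, that is, $X$ is a quotient of a finite direct sum of copies of $H^0P$.

On $\L_\p$-modules, $E_P$ agrees with $E_{P_\p}$.
Since $P^{-1}$ and $P^0$ are finitely generated projective, $E_P$ commutes with $N\otimes_R-$ for each $R$-module $N$.
So for $X\in\md\L$, Nakayama's lemma gives
\begin{equation}\label{eq-Nakayama}
E_P(X(\p))=0\iff E_P(X)_\p=0\iff E_P(X_\p)=0.
\end{equation}
This takes the place of the lifting theorem of Guralnick \cite{Guralnick} used in \cite[Theorem 4.6]{IK}.

\begin{thm}\label{thm-silting}
Assume that the following conditions hold for each $\p\in\Spec R$.
\begin{enumerate}[\rm(a)]
\item Localization gives an isomorphism of posets $\twosilt\L\simeq\twosilt\L_\p$.
\item Each torsion class of $\fl\L_\p$ equals $\gen H^0P\cap\fl\L_\p$ for some $P\in\twosilt\L_\p$.
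\end{enumerate}
Then $(R,\L)$ is compatible, and $\tors\L$ is isomorphic to the poset of order preserving maps from $(\Spec R,\subseteq)$ to $\twosilt\L$.
\end{thm}

\begin{proof}
Define $g_\p:\twosilt\L\to\tors(\fl\L_\p)$ by
\[
g_\p(P):=\{Y\in\fl\L_\p\mid E_P(Y)=0\}=\gen H^0(P_\p)\cap\fl\L_\p.
\]
This map preserves the order, and it is surjective by (a) and (b).
If $g_\p(Q)\subseteq g_\p(P)$, then \eqref{eq-Nakayama} for $X=H^0Q$ gives $Q_\p\le P_\p$, and so $Q\le P$ by (a).
Thus $g_\p$ is an isomorphism of posets.
Consequently, the formula $\cX^\p=g_\p(f(\p))$ identifies the poset of all families $\cX$ with the poset of all maps $f:\Spec R\to\twosilt\L$.

Assume that $\cX$ is compatible, and let $\p\supseteq\q$.
Each $Y\in\cX^\q$ is isomorphic to $M_\q$ for some $M\in\md\L$ with $E_{f(\p)}(M(\p))=0$.
By \eqref{eq-Nakayama} we have $E_{f(\p)}(M)_\p=0$, and localizing further gives $E_{f(\p)}(Y)=0$.
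Hence $g_\q(f(\q))\subseteq g_\q(f(\p))$, and $f$ preserves the order.

Assume that $f$ preserves the order, and let $Y\in\cX^\q$.
Put $H:=H^0(f(\q))$ and take a surjection $H_\q^{\oplus n}\to Y$.
The image $M$ of $H^{\oplus n}$ is a lattice in $Y$.
For $\p\supseteq\q$ we have $E_{f(\p)}(H)=0$, so $E_{f(\p)}(M)=0$ and $M(\p)\in\cX^\p$.
Hence $\cX\in\Img\Pt$ by Lemma \ref{lem-image}.

Since each element of $\Img\Pt$ is compatible, the compatible families, the order preserving maps and the elements of $\Img\Pt$ all coincide.
Theorem \ref{thm-tors} completes the proof.
\end{proof}

\begin{thebibliography}{HKM}

\bibitem[AIR]{AIR}
T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem[AMV]{AMV}
L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \emph{Silting modules}, Int. Math. Res. Not. IMRN 2016, no. 4, 1251--1284.

\bibitem[C]{Cohen}
I. S. Cohen, \emph{Commutative rings with restricted minimum condition}, Duke Math. J. 17 (1950), 27--42.

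\bibitem[CB]{CB}
W. Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra 22 (1994), 1641--1674.

\bibitem[Ga]{Gabriel}
P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Gu]{Guralnick}
R. M. Guralnick, \emph{Lifting homomorphisms of modules}, Illinois J. Math. 29 (1985), 153--156.

\bibitem[HKM]{HKM}
M. Hoshino, Y. Kato, J. Miyachi, \emph{On $t$-structures and torsion theories induced by compact objects}, J. Pure Appl. Algebra 167 (2002), 15--35.

\bibitem[IK1]{IK}
O. Iyama, Y. Kimura, \emph{Classifying subcategories of modules over Noetherian algebras}, arXiv:2106.00469.

\bibitem[IK2]{IK2}
O. Iyama, Y. Kimura, \emph{Torsion classes of extended Dynkin quivers over commutative rings}, arXiv:2303.02928.

\bibitem[K]{Kimura}
Y. Kimura, \emph{Tilting and silting theory of noetherian algebras}, arXiv:2006.01677.

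\bibitem[LR]{LR}
T. Y. Lam, M. L. Reyes, \emph{A Prime Ideal Principle in commutative algebra}, J. Algebra 319 (2008), 3006--3027.

\bibitem[S]{Saito}
S. Saito, \emph{Classifying torsionfree classes of the category of coherent sheaves and their Serre subcategories}, arXiv:2304.06918.

\bibitem[SW]{SW}
D. Stanley, B. Wang, \emph{Classifying subcategories of finitely generated modules over a Noetherian ring}, J. Pure Appl. Algebra 215 (2011), 2684--2693.

\bibitem[T]{Takahashi}
R. Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, J. Lond. Math. Soc. (2) 78 (2008), 767--782.

\end{thebibliography}
\end{document}
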